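\documentclass[11pt, letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{tikz-cd}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\st}{\mathcal{S}}
\newcommand{\cech}{\mathcal{C}}
\newcommand{\rips}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\cl}[1]{\mathrm{cl}(#1)}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of local homology recovery from samples of stratified sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mileyko showed that the local homology of a compact homology stratified
neighborhood retract can be computed from Vietoris-Rips or \v{C}ech complexes
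of a noisy sample, using the same scales at all points that are not too close
to the boundary of their stratum. The original proof goes through the homology
of neighborhoods of the set and a detailed study of sets of admissible scales.
We give a short proof, in the same generality, which needs neither. A partition
of unity maps the set to the complex, and the retraction maps the complex back.
As a result, the homomorphism computed from the sample factors as a surjection
onto the local homology followed by an injection. We also give short proofs of
the two theorems on homological seemliness on which the original argument rests.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
A basic task of topological data analysis is to compute the homology of a space
from a finite sample. A single complex built on the sample may contain spurious
classes, and the usual remedy is to take the image of the homomorphism between
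two nested complexes \cite{ceh,co}. For a space with singularities one would
like to do the same for local homology, which can tell a branch point from a
regular one.

The work in \cite{bcehm} showed how to infer local homology at one point of a
stratified set, and \cite{bmw} used related ideas to sort sample points by
strata. Approximations of multi-scale local homology by Vietoris-Rips complexes
were obtained in \cite{sw}, and recovery at all points of a closed submanifold
in \cite{dfw}. For a stratified set, the suitable scales shrink near the
boundary of a stratum. Mileyko \cite{mil} proved that this is the only
obstruction: one choice of scales works outside a neighborhood of the strata
boundaries, and this neighborhood shrinks as the sample improves.

The proof in \cite{mil} interleaves the complexes with neighborhoods of the
set. These neighborhoods may have the wrong homology, so the proof introduces
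three-dimensional sets of admissible scales, determines the shape of their
sections, and isolates a property of them called \emph{weak seemliness}.
Theorem 2 of \cite{mil} derives recovery from this property, and Theorem 3
there establishes the property. Later work has treated related problems, such
as learning two-strata spaces \cite{mw} and recovering sublevel set filtrations
under curvature bounds \cite{ow}, but we know of no other proof of this result.

In this paper we compare the complexes with the set itself. Our contributions
are the following.
\begin{enumerate}
    \item We prove a recovery theorem at a point of an arbitrary compact
        neighborhood retract (Theorem \ref{thm:point}). The proof treats
        \v{C}ech and Vietoris-Rips complexes together, and uses neither the
        nerve theorem nor the homology of any neighborhood.
    \item We deduce the main result of \cite{mil} from it by compactness.
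    \item We prove Theorems 2 and 3 of \cite{mil} by the same means, so that
        no admissible scales are lost. This part is not needed for the main
        result.
\end{enumerate}
The main result is stated below. It is Corollary 1 of \cite{mil}, with $\R^n$
replaced by any of the ambient spaces $\X$ considered there. The terms are
defined in Section \ref{sec:prelim}.

\begin{corollary}\label{cor:main}
    Let $K\subseteq\X$ be a compact neighborhood retract with a tame homology
    stratification or a Whitney stratification $\st$. For all small $\e>0$
    there are $\delta(\e)\geq\e$, $R(\e)>r(\e)>0$ and $w(\e)>0$, all tending to
    zero with $\e$, with the following property. Let $P$ be an $\e$-sample of
    $K$, and let $p\in P$ and $x\in X\in\st$ satisfy $d(x,p)<\e$ and
    $d(x,\partial X)\geq w(\e)$. Then in every dimension $\ell$ the image of
    $$
        H_\ell\big(\rips_{\e}(P),\rips_{\e}(P-B_{R(\e)}(p))\big)\to
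        H_\ell\big(\rips_{\delta(\e)}(P),\rips_{\delta(\e)}(P-B_{r(\e)}(p))\big)
    $$
    is isomorphic to $H_\ell(K,K-\{x\})$. The same holds for \v{C}ech
    complexes.
\end{corollary}

The idea is easiest to see in $\R^n$. A partition of unity maps $K$ to the
complex. In the other direction, we map the complex linearly to $\R^n$ and then
retract it to $K$. Both compositions are homotopic to inclusions by homotopies
with short tracks, and short tracks cannot carry the exterior of a ball into a
much smaller concentric ball.

The ingredients are classical. Such a pair of maps is used to show that an
absolute neighborhood retract is dominated by a polyhedron \cite{hanner}, and
in elementary proofs of the nerve theorem \cite{bkrr}. Filling in simplices by
geodesic cones is the device of Hausmann \cite{hausmann}. The linear projection
of a Vietoris-Rips complex and a retraction are used to study global invariants
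in \cite{kmm}. The use of a retraction to control local homology is taken from
\cite{mil}. Our observation is that these maps, regarded as maps of pairs, give
the whole result.

Section \ref{sec:prelim} fixes the setting and proves two elementary lemmas.
Section \ref{sec:recovery} proves Corollary \ref{cor:main}. Section
\ref{sec:seemly} treats seemliness, and Section \ref{sec:conclusion} concludes.
A standard argument about Whitney stratifications is placed in the Appendix.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and setting}
We work in the setting of \cite{mil}. The metric space $(\X,d)$ is complete and
locally compact, and any two of its points have a midpoint. Hence closed
balls are compact and shortest paths exist \cite[Chapter 2]{bbi}. A set is
\emph{strongly convex} if any two of its points are joined by exactly one
shortest path in $\X$, and this path lies in the set. We assume that every
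point has the property that all small open balls around it are strongly convex.
Shortest paths are parametrized by $[0,1]$ with constant speed. On the set of
pairs of points joined by only one shortest path, this path depends
continuously on the pair. This follows from the Arzel\`a-Ascoli theorem, since
a limit of shortest paths is a shortest path.

We write $B_a(Z)$ and $D_a(Z)$ for the sets of points at distance $<a$ and
$\leq a$ from $Z$, and put $d(x,\emptyset)=\infty$. Throughout, $K\subseteq\X$
is compact and $\pi:U\to K$ is a retraction of an open neighborhood $U$ of $K$.
An \emph{$\e$-sample} is a finite set $P\subseteq\X$ at Hausdorff distance less
than $\e$ from $K$. Thus $K\subseteq B_\e(P)$ and $P\subseteq B_\e(K)$.

The letter $H$ stands for singular homology with integer coefficients, in all
dimensions at once. All homomorphisms preserve dimension, and unlabeled ones
are induced by inclusions. A map and the homomorphism it induces have the same
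name. For a given point $x\in K$ we put
$$
    F(\rho)=H(K,K-B_\rho(x)).
$$
Call a radius $\rho>0$ \emph{good at $x$} if $F(\rho)\to H(K,K-\{x\})$ is an
isomorphism. Let $\lambda(x)\in[0,\infty]$ be the largest number such that all
radii in $(0,\lambda(x))$ are good at $x$. If $\rho\geq\rho'$ are both good,
then $F(\rho)\to F(\rho')$ is an isomorphism.

\subsection{\v{C}ech and Vietoris-Rips complexes}
Let $Q\subseteq P$. The simplices of the \v{C}ech complex $\cech_a(Q)$ are the
subsets of $Q$ contained in a closed ball of radius $a$. Those of the
Vietoris-Rips complex $\rips_a(Q)$ are the subsets of diameter at most $2a$. We
let $\V$ stand for either $\cech$ or $\rips$. In both cases $\V_a(Q)$ is the
full subcomplex of $\V_a(P)$ on $Q$, and
$\cech_a(P)\subseteq\V_a(P)\subseteq\rips_a(P)$. For a given point $p\in P$ we
put
$$
    V(a,r)=H\big(\V_a(P),\V_a(P-B_r(p))\big).
$$

We identify a complex with its geometric realization. A point $z\in\V_a(P)$ is
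thus a family of weights $z_q\geq0$, $q\in P$, with sum $1$, whose support
$\supp z=\{q\,|\,z_q>0\}$ is a simplex. Normalizing the weights
$\max\{0,a-d(y,q)\}$ defines a continuous map
$$
    \phi_a:B_a(P)\to\V_a(P),\qquad \supp\phi_a(y)=P\cap B_a(y).
$$

\subsection{Two simple homotopies}
The following lemmas are standard tools in the theory of nerves. The first one
provides a map in the direction opposite to $\phi_a$.

\begin{lemma}\label{lem:cone}
    Let $N_q\supseteq B_a(q)$, $q\in P$, be strongly convex sets such that
    $\bigcap_{q\in\sigma}N_q\neq\emptyset$ for each simplex $\sigma$ of
    $\V_a(P)$. Then there are a map $\theta_a:\V_a(P)\to\X$ and a homotopy from
    the inclusion $B_a(P)\to\X$ to $\theta_a\phi_a$ such that
    \begin{itemize}
        \item[(a)] each point $\theta_a(z)$ lies in $N_q$ for some
            $q\in\supp z$;
        \item[(b)] the track of each $y$ under the homotopy lies in $N_q$ for
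            some $q\in P\cap B_a(y)$.
    \end{itemize}
\end{lemma}
\begin{proof}
    We define $\theta_a$ by induction over the skeleta so that each closed
    simplex $\sigma$ is mapped into $\bigcup_{q\in\sigma}N_q$, which gives (a).
    Send each vertex to itself. Given $\theta_a$ on the boundary of $\sigma$,
    pick $o\in\bigcap_{q\in\sigma}N_q$. For each boundary point $z$, the points
    $o$ and $\theta_a(z)$ lie in a common $N_q$ with $q\in\sigma$. Map the
    segment from the barycenter of $\sigma$ to $z$ onto the shortest path from
    $o$ to $\theta_a(z)$, which is unique and lies in this $N_q$.

    By (a), $\theta_a\phi_a(y)\in N_q$ for some $q\in P\cap B_a(y)$. This $N_q$
    also contains $y$, so moving along the shortest path from $y$ to
    $\theta_a\phi_a(y)$ gives (b).
\end{proof}

\begin{lemma}\label{lem:vertex}
    Let $f,g:(Z,Z')\to(\V_a(P),\V_a(Q))$ be maps of pairs such that
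    $\supp f(z)$ meets $\supp g(z)$ for every $z\in Z$. Then $f$ and $g$ are
    homotopic as maps of pairs.
\end{lemma}
\begin{proof}
    Normalizing the weights $f(z)_q\,g(z)_q$ defines a continuous map $m$ whose
    support at $z$ is $\supp f(z)\cap\supp g(z)$. The linear homotopy from
    $f(z)$ to $m(z)$ stays in the simplex $\supp f(z)$, and the one from $m(z)$
    to $g(z)$ stays in the simplex $\supp g(z)$.
\end{proof}

\subsection{Stratified sets}
A \emph{stratification} $\st$ of $K$ is a locally finite partition into locally
closed sets, called strata, such that the closure of each stratum is a union of
strata. It is finite because $K$ is compact. The boundary of $X\in\st$ is
$\partial X=\cl{X}-X$. The definition of a \emph{tame homology stratification}
\cite[Section 2]{mil} contains several requirements, of which we need only
one:
\begin{itemize}
    \item[(T)] for every $x\in X\in\st$ there is $\eta>0$ such that each
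        $\rho\in(0,\eta-d(x,y))$ is good at $y$, for all
        $y\in X\cap B_\eta(x)$.
\end{itemize}
Whitney stratifications are a special case, and are recalled in the Appendix.
The stratification enters our proofs only through the next lemma.

\begin{lemma}\label{lem:uniform}
    For $w>0$, let $K^w=\bigcup_{X\in\st}(X-B_w(\partial X))$. Then
    $\lambda_w=\inf_{x\in K^w}\lambda(x)>0$.
\end{lemma}
\begin{proof}
    By (T), $\lambda\geq\eta/2$ on $X\cap B_{\eta/2}(x)$. Hence $\lambda$ is
    bounded away from zero on each compact subset of $X$. The set
    $X-B_w(\partial X)=\cl{X}-B_w(\partial X)$ is compact, and there are
    finitely many strata.
\end{proof}

\section{Recovery of local homology}
\label{sec:recovery}

\subsection{Recovery at a point}
No stratification is needed in this subsection. The choice of scales is governed
by the continuity of $\pi$, which we record as follows.

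\begin{definition}
    For $0<a\leq b$, write $a\ll b$ if for each $q\in B_a(K)$ there is a
    strongly convex set $N_q$ with $D_{2a}(q)\subseteq N_q\subseteq U$ and
    $\pi(N_q)\subseteq B_b(q)$.
\end{definition}

The relation persists when $a$ is decreased or $b$ is increased.

\begin{lemma}\label{lem:small}
    For every $b>0$ there is $a>0$ with $a\ll b$.
\end{lemma}
\begin{proof}
    For each $y\in K$ choose $\eta_y\leq b/2$ such that $B_{\eta_y}(y)$ is
    strongly convex, lies in $U$, and is mapped by $\pi$ into $B_{b/2}(y)$.
    Cover $K$ by finitely many balls $B_{\eta_y/2}(y)$, and let $6a$ be the
    least of the corresponding $\eta_y$. If $q\in B_a(K)$, then
    $d(q,y)<a+\eta_y/2$ for one of these $y$, and we can take
    $N_q=B_{\eta_y}(y)$.
\end{proof}

From now on $P$ is an $\e$-sample, and $p\in P$, $x\in K$ satisfy $d(p,x)<\e$.

\begin{lemma}\label{lem:maps}
    Let $\e\leq a\ll b$. There is a map $\psi_a:\V_a(P)\to K$ such that
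    $d(\psi_a(z),\supp z)<b$ for all $z$. Moreover, if $r>b+\e$ and
    $\rho\geq r+a+\e$, then $\phi_a$ and $\psi_a$ induce homomorphisms
    $$
        F(\rho)\xrightarrow{\ \phi_a\ }V(a,r)\xrightarrow{\ \psi_a\ }F(r-b-\e)
    $$
    whose composition is induced by inclusion.
\end{lemma}
\begin{proof}
    Take the sets $N_q$, $q\in P$, given by $a\ll b$. Any vertex of a simplex
    $\sigma$ lies in $\bigcap_{q\in\sigma}N_q$, so Lemma \ref{lem:cone}
    applies. Put $\psi_a=\pi\theta_a$. By (a), $\psi_a(z)\in B_b(q)$ for some
    $q\in\supp z$. Composing the homotopy in (b) with $\pi$, we get a homotopy
    in $K$ from the identity to $\psi_a\phi_a$, under which the track of $y$
    lies in $B_b(q)$ for some $q\in P\cap B_a(y)$. By the triangle inequality,
    \begin{align*}
        y\notin B_\rho(x)&\implies B_a(y)\cap B_r(p)=\emptyset,\\
        q\notin B_r(p)&\implies B_b(q)\cap B_{r-b-\e}(x)=\emptyset.
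    \end{align*}
    The first implication shows that $\phi_a$ is a map of the required pairs,
    and the second shows this for $\psi_a$. Together they show that the
    homotopy keeps $K-B_\rho(x)$ outside $B_{r-b-\e}(x)$.
\end{proof}

\begin{theorem}\label{thm:point}
    Suppose that $\e\ll\delta\ll\mu$ and
    $$
        r>\mu+\e,\qquad r+2\delta+2\e\leq R<\lambda(x)-2\e.
    $$
    Then the image of $\iota:V(\e,R)\to V(\delta,r)$ is isomorphic to
    $H(K,K-\{x\})$.
\end{theorem}
\begin{proof}
    Lemma \ref{lem:maps}, applied with $(a,b)=(\e,\delta)$ and with
    $(a,b)=(\delta,\mu)$, gives a diagram
    $$
    \begin{tikzcd}[column sep=tiny]
        F(R+2\e)\ar[rr,"\approx"]\ar[dr,"\phi_\e"']&&
        F(R-\delta-\e)\ar[rr,"\approx"]\ar[dr,"\phi_\delta"']&&
        F(r-\mu-\e)\\
        &V(\e,R)\ar[ur,"\psi_\e"']\ar[rr,"\iota"']&&
        V(\delta,r)\ar[ur,"\psi_\delta"']&
    \end{tikzcd}
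    $$
    whose outer triangles commute. The middle triangle commutes by Lemma
    \ref{lem:vertex}. Indeed, for $z\in\V_\e(P)$ some $q\in\supp z$ lies in
    $B_\delta(\psi_\e(z))$, and so belongs to the support of
    $\phi_\delta\psi_\e(z)$.

    The three radii in the top row lie in $(0,\lambda(x))$, so the top arrows
    are isomorphisms. Therefore $\psi_\e$ is surjective and $\phi_\delta$ is
    injective. Since $\iota=\phi_\delta\psi_\e$, we get
    $\im\iota\approx F(R-\delta-\e)\approx H(K,K-\{x\})$.
\end{proof}

For example, if $\X=\R^n$ and $\|y-\pi(y)\|\leq C\,d(y,K)$ near $K$ with
$C\geq1$, then $a\ll(2+3C)a$ for small $a$. All scales in the theorem can then
be taken proportional to $\e$.

\subsection{Recovery along the strata}
It remains to choose the scales as functions of $\e$.

\begin{proof}[Proof of Corollary \ref{cor:main}]
    Let $m(a)=a+\inf\{b\,|\,a\ll b\}$. By Lemma \ref{lem:small}, $m(a)$ is
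    finite for small $a$ and tends to zero with $a$. Also $a\ll m(a)$. Put
    $$
        \delta=m(\e),\qquad \mu=m(\delta),\qquad r=\mu+2\e,\qquad
        R=r+2\delta+2\e.
    $$
    These numbers tend to zero with $\e$. By Lemma \ref{lem:uniform}, so does
    $$
        w(\e)=\e+\inf\{w>0\,|\,\lambda_w>R+2\e\}.
    $$
    Since $\lambda_w$ is non-decreasing in $w$, we have $\lambda(x)>R+2\e$ for
    all $x\in K^{w(\e)}$. Now apply Theorem \ref{thm:point}.
\end{proof}

\section{Homological seemliness}
\label{sec:seemly}
The proof of the main result is complete. We now treat the two intermediate
theorems of \cite{mil}, which are phrased in terms of the groups
$$
    F(a,\rho)=H\big(D_a(K),D_a(K)-B_\rho(x)\big),\qquad F(0,\rho)=F(\rho).
$$

\begin{definition}
    The set $A_x(a)$ of \emph{admissible scales} consists of the triples
    $(R,r,\alpha)$ with $R\geq r>\alpha\geq a$ such that
    \begin{itemize}
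        \item[(A1)] every radius in $(0,R]$ is good at $x$;
        \item[(A2)] $F(R)\to F(\alpha,r)$ is injective;
        \item[(A3)] $F(R)\to F(\alpha,r)$ and $F(a,R)\to F(\alpha,r)$ have the
            same image.
    \end{itemize}
    For $L\subseteq K$, the \emph{section} $A_L(a\,|\,\alpha)$ is the set of
    pairs $(R,r)$ such that $(R,r,\alpha)\in A_x(a)$ for all $x\in L$.
\end{definition}

The definition in \cite{mil} further asks that the sets $D_\rho(x)$,
$0<\rho\leq R$, be topological balls and, for a Whitney stratification, that
their boundary spheres be transverse to the strata. We omit these clauses. They
play no role in recovery, and the first one fails at every radius if $x$ is a
branch point of a tree $\X$. Including them only strengthens the hypotheses of
Theorem \ref{thm:scales}. The proof of Theorem \ref{thm:seemly} is unchanged if
they are added to (A1), provided that they hold on $L$ up to a uniform radius.
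For $L=K^w$ in a Riemannian manifold they do, by the lower bound on the
injectivity radius and the Appendix.

\subsection{Recovery at admissible scales}
As in \cite{mil}, let $t=0$ if $P\subseteq K$ and $x=p$, and $t=1$ otherwise.
Let $c=1$ for \v{C}ech complexes. For Vietoris-Rips complexes let $c=2$, or
$c=\sqrt2$ if $\X$ is Euclidean. Then $\V_a(P)\subseteq\cech_{ca}(P)$; the
Euclidean case is Jung's theorem, see \cite[Theorem 2.5]{dsg}.

\begin{theorem}\label{thm:scales}
    Let $\e'\geq\e_1=(c+t)\e$, $\delta=\e'+\e$ and $\beta=c\delta+t\e$. Assume
    that the closed balls of radius at most $c\delta$ centered in $P$ are
    strongly convex. Given $R'$ and $r'$, put
    $$
        R=R'-(1+t)\e,\qquad \rho_1=R-\e_1,\qquad
        r=r'+\beta,\qquad \rho_2=r+\delta+t\e.
    $$
    If $(R',r',\beta)\in A_x(0)$ and $(\rho_1,\rho_2,\e')\in A_x(\e_1)$, then
    the image of $\iota:V(\e,R)\to V(\delta,r)$ is isomorphic to
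    $H(K,K-\{x\})$.
\end{theorem}
\begin{proof}
    For $a\in\{\e,\delta\}$ apply Lemma \ref{lem:cone} with $N_q=D_{ca}(q)$.
    These sets lie in $D_{ca+t\e}(K)$. We also have
    $D_{a-\e}(K)\subseteq B_a(P)$ and $d(x,p)\leq t\e$. By the triangle
    inequality, as in Lemma \ref{lem:maps}, we obtain
    $$
        F(R')\xrightarrow{\phi_\e}V(\e,R)\xrightarrow{\theta_\e}F(\e_1,\rho_1)
        \xrightarrow{\ j\ }F(\e',\rho_2)\xrightarrow{\phi_\delta}V(\delta,r)
        \xrightarrow{\theta_\delta}F(\beta,r'),
    $$
    where $j$, $\theta_\e\phi_\e$ and $\theta_\delta\phi_\delta$ are induced by
    inclusions. Since $c\e<\delta$, Lemma \ref{lem:vertex} gives
    $\iota=\phi_\delta j\theta_\e$.

    Let $k=j\theta_\e\phi_\e$. By (A1), $F(R')\to F(\rho_1)$ is an isomorphism,
    so (A3) for the second triple says that $\im k=\im j$. Hence
    $\im(j\theta_\e)=\im k$ and $\im\iota=\im(\phi_\delta k)$. By (A2) for the
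    first triple, $\theta_\delta\phi_\delta k$ is injective. So $\phi_\delta k$
    is injective, and $\im\iota\approx F(R')\approx H(K,K-\{x\})$.
\end{proof}

This contains Theorems 1 and 2 of \cite{mil}, with the same constants. There
$x$ lies in a weakly seemly set $L$ with a function $\alpha^l$ as defined below,
and $\e'=\alpha^l(\e_1)$. The pair $(R',r')$ is chosen so that
$$
    R'<\bar R,\qquad r'>\bar r,\qquad R'-r'>\bar\delta+\gamma,\qquad
    \text{where }\gamma=(R'-\rho_1)+(\rho_2-r').
$$
By the definition of $\bar R$, $\bar r$ and $\bar\delta$, the triangle
$\{(u,v)\,|\,u<\bar R,\ v>\bar r,\ u-v>\bar\delta\}$ lies in
$A_L(a\,|\,\alpha)$ whenever $a\leq\e'$ and $\alpha^l(a)\leq\alpha\leq\beta$.
This triangle contains both $(R',r')$ and $(\rho_1,\rho_2)$. Taking
$(a,\alpha)=(0,\beta)$ and $(\e_1,\e')$ gives our two hypotheses.

\subsection{Weak seemliness of stratified sets}
A set $L\subseteq K$ is \emph{weakly seemly} if, on some interval $[0,a_0]$,
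there are a non-decreasing function $\alpha^l$ and a non-increasing function
$\alpha^u$, both continuous at $0$ and with $\alpha^l(0)=0<\alpha^u(0)$, such
that the following holds. For $\alpha^l(a)\leq\alpha\leq\alpha^u(a)$ the
section $A_L(a\,|\,\alpha)$ is non-empty, and its Hausdorff distance from
$A_L(0\,|\,\alpha)$ tends to zero with $a$, uniformly in $\alpha$. By Lemma
\ref{lem:uniform}, the next theorem applies to $K^w$ and to each
$X-B_w(\partial X)$, which gives Theorem 3 of \cite{mil}.

\begin{theorem}\label{thm:seemly}
    If $\inf_{x\in L}\lambda(x)>0$, then $L$ is weakly seemly.
\end{theorem}
\begin{proof}
    For small $a\geq0$ let $\omega(a)=a+\max\{d(y,\pi(y))\,|\,y\in D_a(K)\}$.
    This function is non-decreasing and tends to $\omega(0)=0$. Choose a
    positive $\rho_0<\inf_L\lambda$, then $\alpha_0>0$ with
    $\omega(\alpha_0)<\rho_0/4$, and then $a_0>0$ with
    $\omega(a_0)\leq\alpha_0$. By Lemma \ref{lem:small}, we may also assume
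    that each $y\in D_{a_0}(K)$ is joined to $\pi(y)$ by a unique shortest
    path. We take $\alpha^l=\omega$ and $\alpha^u=\alpha_0$. Let $a\leq a_0$ and
    $\omega(a)\leq\alpha\leq\alpha_0$. We make two observations.

    (i) \emph{If $R\geq r>\omega(\alpha)$, then \textup{(A1)} implies
    \textup{(A2)}.} Indeed, composing $F(R)\to F(\alpha,r)$ with
    $\pi:F(\alpha,r)\to F(r-\omega(\alpha))$ gives the isomorphism induced by
    inclusion.

    (ii) \emph{If $R-r\geq\omega(a)$, then \textup{(A1)} implies
    \textup{(A3)}.} Indeed, the shortest paths from $y\in D_a(K)$ to $\pi(y)$
    stay in $D_\alpha(K)$, and they avoid $B_r(x)$ when $y\notin B_R(x)$. So
    $F(a,R)\to F(\alpha,r)$ is the composition of $\pi:F(a,R)\to F(r)$ with
    $F(r)\to F(\alpha,r)$, and $F(R)\to F(r)$ is onto.

    Condition (A3) is vacuous for $a=0$. Hence $A_L(0\,|\,\alpha)$ contains
    $A_L(a\,|\,\alpha)$, and by (i) it contains $(\rho_0/2,\rho_0/2)$. Take any
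    $(R,r)\in A_L(0\,|\,\alpha)$. If $r\geq\rho_0/2$, replace $r$ by
    $r-\omega(a)>\rho_0/4$; then (A2) still holds by (i). If $r<\rho_0/2$,
    replace $R$ by $\max\{R,r+\omega(a)\}$. Then (A1) still holds because
    $r+\omega(a)<\rho_0$, and so does (A2), which in the presence of (A1) does
    not depend on $R$. In both cases the new pair lies in $A_L(a\,|\,\alpha)$
    by (ii). So this section is non-empty, and its Hausdorff distance from
    $A_L(0\,|\,\alpha)$ is at most $\omega(a)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
Recovery of local homology depends on two separate quantities. The continuity
of the retraction determines how large $\delta$, $r$ and $R$ must be for a given
$\e$, and the radius $\lambda(x)$ determines at which points these scales work.
The stratification is needed only to bound $\lambda$ from below. In particular,
the proof uses neither that the strata are homology manifolds nor that local
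homology is finitely generated.

We have not revisited the moderate and strong forms of seemliness that
\cite{mil} obtains for special classes of sets, as the main result does not
depend on them. Like the original argument, ours gives no general rate for
$w(\e)$. Such a rate would follow from an upper bound on $d(y,\pi(y))$ and, in
$\R^n$, a lower bound on $\lambda(x)$ in terms of $d(x,\partial X)$.

\appendix
\section*{Appendix}
For completeness we check directly that Lemma \ref{lem:uniform} holds for a
Whitney stratification. Here $\X$ is a Riemannian manifold, the strata are
smooth submanifolds, and Whitney's condition (b) holds. That is, let
$X\subseteq\cl{Y}$ be strata, and let $x_i\in X$ and $y_i\in Y$, $x_i\neq y_i$,
converge to a point of $X$. If $T_{y_i}Y\to\tau$ and the lines
$\overline{x_iy_i}$, taken in a chart, converge to $l$, then $l\subseteq\tau$.
For $X=Y$ this follows from smoothness.

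Let $L$ be a compact subset of a stratum $X$. We claim that there is
$\rho_0>0$, less than the injectivity radius on $L$, such that the spheres of
radius less than $\rho_0$ centered in $L$ are transverse to all strata.
Otherwise there are a stratum $Y$ and points $x_i\in L$, $y_i\in Y$ with
$0<d(x_i,y_i)\to0$, such that $T_{y_i}Y$ is orthogonal to the shortest path
from $x_i$ to $y_i$. After passing to a subsequence, the points converge in $L$
and the limits $\tau$ and $l$ exist. Then $X\subseteq\cl{Y}$ and $l\perp\tau$,
contradicting (b).

Thus, for $x\in L$, the function $d(x,\cdot)$ maps
$K\cap B_{\rho_0}(x)-\{x\}$ properly to $(0,\rho_0)$ and is a submersion on
each stratum. Thom's first isotopy lemma \cite[Proposition 11.1]{mather} states
that a smooth map which is proper on a closed Whitney stratified set, and is a
submersion on each stratum, restricts to a locally trivial fibration on that
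set. Over an interval the fibration is trivial. Pushing outward along the
product structure gives a deformation retraction of $K-\{x\}$ onto
$K-B_\rho(x)$ for each $\rho\in(0,\rho_0)$. Hence $\lambda\geq\rho_0$ on $L$,
which is what the proof of Lemma \ref{lem:uniform} requires.

\end{document}
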